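# The condition number of random Fourier matrices: exact exponent at linear oversampling and limits at criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the $N\times n$ matrix that evaluates a trigonometric polynomial with $n$ consecutive frequencies at $N$ independent uniform points of the circle. It is well conditioned when $N\ge Cn\log n$, but the known estimates do not give the size of its condition number for smaller $N$. In this paper we determine that size. When $N/n\to\beta>1$, the condition number is $n^{1/t_\star+o(1)}$ with high probability, where $t_\star$ solves
$$\frac4\pi\int_0^1\frac{u^{t}}{1+u^2}\,du=\frac1\beta .$$
The same formula holds whenever $N=o(n\log n)$ and $N/n$ stays away from $1$. We count the small singular values as well. As a consequence, the limiting spectral measure of random Vandermonde matrices has a power law at the origin, and its inverse moment changes from infinite to finite at $\beta=\pi/(4-\pi)$. In the critical regime $N\sim bn\log n$, both extreme singular values converge to positive limits, given by a variational problem for band-limited functions. The results on singular values extend to algebraic polynomials under Chebyshev sampling.

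## 1. Introduction

Fitting a polynomial to values at scattered points is a basic task in numerical analysis, signal processing and statistics. Its sensitivity to noise is governed by the extreme singular values of the evaluation matrix. The standard model for scattered points is an independent sample. Precisely, let $\theta_1,\dots,\theta_N$ be independent and uniform on $[0,1)$, and define the *random Fourier matrix*, or *random Vandermonde matrix*,
$$V:=N^{-1/2}\big(e^{2\pi ik\theta_j}\big)_{1\le j\le N,\ 0\le k<n}. \tag{1.1}$$
For $N\ge n$, let $\sigma_{\max}$ and $\sigma_{\min}$ be the largest and smallest of its $n$ singular values, and let $\operatorname{cond}(V)=\sigma_{\max}/\sigma_{\min}$. We call $\beta=N/n$ the *oversampling ratio*.

Two facts about $V$ are well known. The matrix Chernoff inequality keeps $\operatorname{cond}(V)$ bounded when $\beta\ge b\log n$ with $b>1$ [5, 21]. When $\beta$ is fixed, the mean empirical spectral distribution of $V^*V$ converges weakly to a measure $\mu_\beta$ [16, 22].

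Neither fact determines $\sigma_{\min}$. The entries of a row of $V$ are all functions of one random variable, so the theory of matrices with independent entries does not apply. Moreover, as we show, $\sigma_{\min}$ is not governed by the largest gap between the points when $\beta$ is fixed. It is governed by a region in which the points are thinned out according to a particular profile.

### 1.1. Formulation of the problems

Bass and Gröchenig [2] began the probabilistic study of $\operatorname{cond}(V)$, in order to explain the performance of reconstruction algorithms. For fixed $\beta$, simulations of Nordio, Chiasserini and Viterbo [13, 14] suggested that $\mu_\beta$ has a power law at the origin. They also suggested that $\int\lambda^{-1}d\mu_\beta$, which measures noise amplification in least squares, diverges below a critical ratio. To our knowledge, neither the power law nor the growth rate of $\operatorname{cond}(V)$ has been established.

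We distinguish three regimes as $n\to\infty$.

**Definition 1.1** (Sampling regimes).

- **(L)** *Linear:* $N/n$ converges to a constant in $(1,\infty)$, again denoted by $\beta$.
- **(I)** *Intermediate:* $\beta\to\infty$ and $\beta=o(\log n)$.
- **(C)** *Critical:* $\beta/\log n\to b\in(0,\infty)$.

We answer the following questions.

1. How fast does $\operatorname{cond}(V)$ grow in regimes (L) and (I)?
2. How many singular values are small, and how does $\mu_\beta$ behave at the origin?
3. Where are the extreme singular values in regime (C), and is the matrix Chernoff bound sharp there?

### 1.2. Growth of the condition number

For $t\ge0$, define
$$q(t):=\frac2\pi\int_0^\infty e^{-tv}\operatorname{sech}v\,dv=\frac4\pi\int_0^1\frac{u^t}{1+u^2}\,du. \tag{1.2}$$
This function decreases continuously from $1$ to $0$. For $\beta>1$, let $t_\star=t_\star(\beta)$ be the unique solution of $q(t)=1/\beta$.

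**Theorem 1.2** (Condition number). *Suppose that $\liminf N/n>1$ and $N=o(n\log n)$. Then, in probability,*
$$\frac{t_\star(N/n)\,\log\operatorname{cond}(V)}{\log n}\to1,\qquad \frac{t_\star(N/n)\,\log(1/\sigma_{\min})}{\log n}\to1 .$$

**Remark 1.3.** The condition number is $n^{1+o(1)}$ at $\beta=\pi/(2\log2)\approx2.27$, and $n^{1/2+o(1)}$ at $\beta=\pi/(4-\pi)\approx3.66$. The largest gap alone would predict the exponent $\pi/(2\beta)$. Since $q(t)<2/(\pi t)$, this prediction is too small for every fixed $\beta$. It becomes correct as $\beta\to\infty$, because $t_\star\sim2\beta/\pi$.

### 1.3. Counting the small singular values

Let $\mathcal N(s)$ be the number of singular values of $V$ in $[0,s]$.

**Theorem 1.4** (Number of small singular values). *In regime (L), let $s=s(n)\to0$ with $\log(1/s)=O(\log n)$. For every $\varepsilon>0$, the following hold with high probability.*

1. *$\mathcal N(s)\le n\,s^{t_\star-\varepsilon}$.*
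2. *If $s\ge n^{-a}$ for a constant $a<1/t_\star$, then $\mathcal N(s)\ge n\,s^{t_\star+\varepsilon}$.*

**Corollary 1.5** (Power law at the origin). *For every $\beta>1$,*
$$\mu_\beta([0,\lambda])=\lambda^{t_\star/2+o(1)}\qquad\text{as }\lambda\downarrow0.$$
*In particular, $\int\lambda^{-1}d\mu_\beta$ is finite for $\beta>\pi/(4-\pi)$ and infinite for $\beta<\pi/(4-\pi)$.*

The transition is therefore at $n/N=4/\pi-1\approx0.273$. The simulations in [13, 14] had placed it near $0.35$.

### 1.4. Extreme singular values at criticality

Let $\mathcal P_\kappa$ be the space of $F\in L^2(\mathbb R)$ with spectrum in $[-\kappa/2,\kappa/2]$. With $F$ ranging over the unit sphere of $\mathcal P_1$, define
$$\lambda_+(b):=\sup_F\,\inf_{t>0}\frac1t\Big(\int_{\mathbb R}\big(e^{t|F|^2}-1\big)+\frac1b\Big),\qquad
\lambda_-(b):=\inf_F\,\sup_{t>0}\frac1t\Big(\int_{\mathbb R}\big(1-e^{-t|F|^2}\big)-\frac1b\Big).$$
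Let $K_\star:=\sup_F\int|F|^4$. Its value is $0.68698\ldots$ [9].

**Theorem 1.6** (Edges at criticality).

1. *In regime (C), $\sigma_{\max}^2\to\lambda_+(b)$ and $\sigma_{\min}^2\to\lambda_-(b)$ in probability.*
2. *The functions $\lambda_\pm$ are continuous, and $0<\lambda_-(b)\le\lambda_+(b)<\infty$ for every $b>0$. As $b\to\infty$,*
$$\lambda_\pm(b)=1\pm\sqrt{2K_\star/b}+O(1/b).$$

**Remark 1.7.** Since $|F|\le1$, convexity gives $\int(e^{\pm t|F|^2}-1)\le e^{\pm t}-1$. Inserting this estimate recovers the matrix Chernoff bounds. Those bounds say nothing about $\sigma_{\min}$ for $b\le1$, whereas Theorem 1.6 shows that the condition number stays bounded for every $b>0$. For small $\varepsilon$, they guarantee $\|V^*V-I\|\le\varepsilon$ at $b\sim2/\varepsilon^2$. The true threshold is $b\sim2K_\star/\varepsilon^2$.

### 1.5. Extension to algebraic polynomials

Let $p_0=1$ and $p_k=\sqrt2\,T_k$ be the orthonormal Chebyshev polynomials. Let $y_1,\dots,y_N$ be independent with the arcsine law on $[-1,1]$.

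**Theorem 1.8.** *Theorems 1.2, 1.4 and 1.6 remain true for the matrix $N^{-1/2}(p_k(y_j))_{1\le j\le N,\,0\le k<n}$.*

### 1.6. Related work

Sufficient conditions for $V$ to be well conditioned go back to [2, 3]. The bounds of order $n\log n$ now in use come from matrix concentration [21] and underlie the theory of random least squares [5].

For proportional dimensions, the moments of $\mu_\beta$ were studied in [13, 16]. The closest results on the extreme singular values are those of Tucci and Whiting [22, 23]. They bounded $\sigma_{\max}^2$ between the orders $\log n/\log\log n$ and $\log n$, and showed that $\sigma_{\min}$ is stretched-exponentially small when $N=n$. More recently, Xu and Shen [24] studied the expected reconstruction risk under independent and jittered sampling. For deterministic nodes, see Chen, Lin and Zhang [4], and the exponential rates of Shah and Urschel [18].

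Our proofs borrow several ideas.

- Small singular values are produced by rare regions, as in the theory of Lifshitz tails.
- A polynomial that is bounded on a discrete set can be large only where its zeros saturate that set. This principle comes from constrained potential theory [6, 15]; see also [1].
- Lemma 5.2 adapts the symmetrization of Talenti [20], in the nonlocal form of Ferone and Volzone [8]. Lemma 4.1 is a variant of the classical Faber construction.
- Section 6 combines the Erdős–Rényi law [7] with a band-limited version of IMS localization [19]. Sen and Virág [17] earlier found the constant $K_\star$ in the top eigenvalue of Toeplitz matrices with independent diagonals.

### 1.7. Scope of the results

We do not treat $N/n\to1$ or polynomials in several variables. Our estimates do not identify the lower-order corrections to the power laws. In particular, they do not decide whether $\int\lambda^{-1}d\mu_\beta$ is finite at $\beta=\pi/(4-\pi)$ exactly.

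### 1.8. Notation

*With high probability* means with probability tending to $1$. Constants $C$ may depend on fixed parameters, but never on $n$. The spectrum of $F$ is the support of $\hat F(\xi)=\int F(x)e^{-2\pi ix\xi}dx$. We write $|E|$ for Lebesgue measure and $a\wedge b=\min(a,b)$.

The Poisson kernel is $P_y(x)=y/(\pi(x^2+y^2))$. The gradient of $\log P_y(x)$ in $(x,y)$ has length $1/y$.

We set $g(x):=\operatorname{arcsech}|x|$ for $0<|x|<1$ and $g(x):=0$ for $|x|\ge1$. Then $|\{g>v\}|=2\operatorname{sech}v$, so for $0<K\le\infty$,
$$\int g=\pi,\qquad \int\big(1-e^{-t(g\wedge K)}\big)=2t\int_0^Ke^{-tv}\operatorname{sech}v\,dv. \tag{1.3}$$

### 1.9. Organization

Section 2 derives Theorem 1.2 and Corollary 1.5 from Theorem 1.4 and a companion estimate for regime (I). Section 3 outlines the proofs of these two results, which are carried out in Sections 4 and 5. Theorem 1.6 is proved in Section 6. The appendices contain two deferred proofs, the proof of Theorem 1.8, and the standard results that we quote.

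## 2. Proofs of Theorem 1.2 and Corollary 1.5

We first rescale so that there is one degree of freedom per unit length. Put $x_j=n\theta_j$ and $X=\{x_j\}+n\mathbb Z$. Let $\mathcal T_n$ be the span of $e^{2\pi ikx/n}$ for $-n/2<k\le n/2$. For $f\in\mathcal T_n$, write
$$\|f\|^2=\int_0^n|f|^2,\qquad Q(f)=\sum_j|f(x_j)|^2 .$$
Shifting all frequencies multiplies the rows of $V$ by unimodular numbers. Hence the squared singular values of $V$ are the eigenvalues of the form $Q/\beta$ on $\mathcal T_n$.

For $f\in\mathcal T_n$ and $x\in\mathbb R$,
$$\sum_{k=0}^{n-1}|f(x+k)|^2=\|f\|^2,\qquad \sum_{k=0}^{n-1}\sup_{[k,k+1]}|f|^2\le C\|f\|^2. \tag{2.1}$$
The identity is discrete orthogonality. The inequality follows from $\sup_I|f|^2\le\int_I(2|f|^2+|f'|^2)$ on unit intervals and $\|f'\|\le\pi\|f\|$.

If $\beta=O(\log n)$, the scalar Chernoff bound shows that with high probability
$$\text{every unit interval contains at most }C\log n\text{ points of }X. \tag{2.2}$$
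The columns of $V$ are unit vectors, so on this event
$$1\le\sigma_{\max}^2\le C\beta^{-1}\log n. \tag{2.3}$$

**Proposition 2.1.** *In regime (I), put $D=\beta^{-1}\log n$. Then $D^{-1}\log(1/\sigma_{\min})\to\pi/2$ in probability.*

*Proof of Theorem 1.2.* Passing to subsequences, we may assume that (L) or (I) holds. In regime (L), Theorem 1.4 gives
$$\mathcal N(n^{-1/t_\star-\varepsilon})=0\quad\text{and}\quad\mathcal N(n^{-1/t_\star+\varepsilon})>0$$
with high probability, for every small $\varepsilon>0$. In regime (I), we use Proposition 2.1 and $t_\star\sim2\beta/\pi$. In both cases $\log\sigma_{\max}$ is negligible by (2.3). ∎

*Proof of Corollary 1.5.* Replacing one point changes $\mathcal N(s)$ by at most $2$. The Efron–Stein inequality therefore gives $\operatorname{Var}\mathcal N(s)=O(n)$. Thus $\mathcal N(s)/n\to\mu_\beta([0,s^2])$ in probability whenever $s^2$ is not an atom.

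Let $s_i\downarrow0$ be any sequence of such values. Let $i(n)$ increase through all integers so slowly that $s=s_{i(n)}$ satisfies $s=n^{-o(1)}$ and, with high probability,
$$|\mathcal N(s)/n-\mu_\beta([0,s^2])|\le s^{t_\star+1}.$$
Theorem 1.4 then yields $\mu_\beta([0,s_i^2])=s_i^{t_\star+o(1)}$. Monotonicity covers the atoms.

Consequently, the inverse moment is finite if $t_\star>2$ and infinite if $t_\star<2$. Finally, $q(2)=4/\pi-1$. ∎

**Poissonization.** With high probability, $N$ lies between Poisson variables with means $(1-\varepsilon)N$ and $(1+\varepsilon)N$. The form $Q$ increases when points are added, and $t_\star$ and $\lambda_\pm$ are continuous (see Section 6.2). It therefore suffices to prove Theorem 1.4, Proposition 2.1 and Theorem 1.6(1) when $\{x_j\}$ is a Poisson process of intensity $\beta$ on $[0,n)$. We work in this model from now on, with $\beta$ constant in regime (L) and $\beta=b\log n$ in regime (C).

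## 3. Outline for the proofs of Theorem 1.4 and Proposition 2.1

The argument has three steps.

1. **From a thin interval to a small singular value.** Given an interval $(c-r,c+r)$, we construct a function that is essentially bounded on $X$ and whose value at $c$ is about $e^{Z}$, where
$$Z=\pi r-\sum_{x\in X}g\big((x-c)/r\big).$$
2. **Sufficiency.** By (1.3), $\log\mathbb Ee^{tZ}=\pi rt(1-\beta q(t))$, which vanishes at $t=t_\star$. For the best $r$, the event $Z\ge L$ has probability $e^{-t_\star L+o(L)}$. It is realized by thinning the intensity to $\beta e^{-t_\star g((x-c)/r)}$. Disjoint thin intervals give distinct small singular values.
3. **Necessity.** A function could also be large on a set that is far from being an interval. We symmetrize the level sets of $\log|f|$ to show that such sets are never more efficient.

Section 4 carries out the first two steps, and Section 5 the third.

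## 4. Existence of small singular values

### 4.1. Approximate singular vectors

The proof of the next lemma is deferred to Appendix A.

**Lemma 4.1** (Peak functions). *Let $0<\kappa<1$, let $r\ge10$, and let $A\subset(-r,r)\setminus\{0\}$ be finite. There is an entire function $F$ with $\sup_z|F(z)|e^{-\pi\kappa|\operatorname{Im}z|}<\infty$ such that*
$$|F|\le e^{C\sqrt r}\ \text{ on }A\cup\big(\mathbb R\setminus(-r,r)\big),\qquad |F(0)|\ge\exp\Big(\pi\kappa r-\sum_{x\in A}g(x/r)\Big)-e^{C\sqrt r}.$$
*Here $C$ is an absolute constant.*

Fix $\kappa\in(0,1)$ and a Schwartz function $w$ with $w(0)=1$ and spectrum in $[-(1-\kappa)/4,(1-\kappa)/4]$. For an integer $r$ with $10\le r=O(\log n)$, consider the centers $c=2ri$, $0\le i<\lfloor n/2r\rfloor$. The intervals $(c-r,c+r)$ are disjoint modulo $n$.

Let $F_c$ be the function of Lemma 4.1 for $A=(X-c)\cap(-r,r)$. Define
$$f_c(x):=\sum_{m\in\mathbb Z}(F_cw)(x-c+mn),\qquad Z_c:=\pi\kappa r-\sum_{x\in X}g\big((x-c)/r\big).$$
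By the Paley–Wiener theorem, $F_cw$ has spectrum in $(-1/2,1/2)$. Poisson summation then shows that $f_c\in\mathcal T_n$.

Put $\varpi(x)=\sum_m(1+|x+mn|)^{-2}$. For all sample points $x_j$ and all centers $c'$, Lemma 4.1 gives
$$|f_c(x_j)|\le e^{C\sqrt r}\varpi(x_j-c),\qquad |f_c(c')-F_c(0)\mathbf 1_{c=c'}|\le e^{C\sqrt r}\varpi(c'-c). \tag{4.1}$$

### 4.2. Proof of Theorem 1.4(2)

The variables $Z_c$ are independent. After scaling the interval to $(-1,1)$, each is distributed as a Lévy process at time $r$. By (1.3), the cumulant function of this process is
$$\Lambda(t)=\pi t\big(\kappa-\beta q(t)\big).$$
It vanishes at $t_\kappa:=t_\star(\beta/\kappa)$, and $v:=\Lambda'(t_\kappa)>0$. Its Legendre transform is continuous at $v$, with value $t_\kappa v$.

Let $L=\lceil(1+\varepsilon')\log(1/s)\rceil$ and $r=\lceil L/v\rceil$. Lemma C.1 gives
$$\mathbb P(Z_c\ge L)\ge e^{-t_\kappa L-o(L)}.$$
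On the other hand, the exponential Markov inequality gives
$$\mathbb P\Big(\sum_j\varpi(x_j-c)>L^2\Big)\le Ce^{-L^2}.$$

Let $\mathcal C$ be the set of centers with $Z_c\ge L$ and $\sum_j\varpi(x_j-c)\le L^2$. Take $1-\kappa$ and $\varepsilon'$ small. Since $s\ge n^{-a}$, the expected number of centers with $Z_c\ge L$ tends to infinity. Apply Chebyshev's inequality to this number, and Markov's inequality to the number of centers violating the second condition. With high probability,
$$\#\mathcal C\ge ne^{-t_\kappa L-o(L)}\ge ns^{t_\star+\varepsilon}.$$

Now let $f=\sum_{c\in\mathcal C}a_cf_c$. By (2.1), (4.1) and the Schur test,
$$\|f\|\ge\Big(\sum_{c\in\mathcal C}|f(c)|^2\Big)^{1/2}\ge\big(e^L-e^{C\sqrt r}\big)\|a\|_2,\qquad Q(f)^{1/2}\le Le^{C\sqrt r}\|a\|_2 .$$
Thus the $f_c$ are linearly independent, and $Q(f)\le\beta s^2\|f\|^2$ on their span for large $n$. The min–max principle gives $\mathcal N(s)\ge\#\mathcal C$. ∎

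### 4.3. The lower bound in Proposition 2.1

Take $r=\lfloor(1-\varepsilon)D/2\rfloor$. Each interval $(c-r,c+r)$ is empty with probability at least $n^{-1+\varepsilon}$. With high probability, one of them is empty.

For this center, $\|f_c\|\ge e^{\pi\kappa r}-e^{C\sqrt r}$. By (2.2) and (4.1), $Q(f_c)/\beta\le De^{C\sqrt r}$. Hence
$$\log(1/\sigma_{\min})\ge\kappa(1-\varepsilon)\pi D/2-o(D).$$
Letting $\kappa\uparrow1$ and $\varepsilon\downarrow0$ gives the lower bound. ∎

## 5. Bounding the remaining singular values

### 5.1. A Remez-type inequality for discrete sets

For $f\in\mathcal T_n$, define
$$f^*(k):=\sup_{x\in\mathbb R}\frac{|f(x)|}{1+|x-k|}.$$
By (2.1),
$$\sum_{k=0}^{n-1}f^*(k)^2\le C\|f\|^2. \tag{5.1}$$

Fix $\eta,d\in(0,1)$ and $K\ge1$. For a large integer $L$, put
$$R=\lceil e^5/\eta\rceil,\qquad W=[-RL,RL],\qquad \ell=\sqrt L .$$
In this subsection, constants depend only on $\eta$, $d$ and $K$.

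**Proposition 5.1.** *Let $Y\subset W$ be a set whose points are at least $2d$ apart. Suppose that $f\in\mathcal T_n$ satisfies $|f|\le1$ on $Y$ and $f^*(0)\le e^{2L}$. Then there are $r\in[0,RL]$ and a function $\varphi\ge0$ supported in $W$, with $|\{\varphi>v\}|=2r\operatorname{sech}v$ for all $v\ge0$, such that*
$$\log|f(0)|\le(1+\eta)\pi r-\sum_{y\in Y}\big(P_\ell*(\varphi\wedge K)\big)(y)+CL^{3/4}. \tag{5.2}$$

If $|f(0)|<1$, we can take $r=0$. We therefore assume that $|f(0)|\ge1$, and begin by associating a harmonic function with $f$.

Factoring $f$ as a polynomial in $e^{2\pi ix/n}$ shows that $|f|=|\tilde f|$ on $\mathbb R$, where
$$\tilde f(z)=c\prod_{i=1}^m\sin\frac{\pi(z-z_i)}n,\qquad m<n .$$
Conjugating a $z_i$ does not change $|\tilde f|$ on $\mathbb R$, so we may assume that all $\operatorname{Im}z_i\le0$. Define
$$F(z):=\tilde f(z)\Big(\frac{\sin(\pi\eta z/L)}{\pi\eta z/L}\Big)^L,\qquad u:=\log|F|,\qquad U(x):=u(x+i\ell).$$
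Then $u$ is harmonic in the upper half-plane, $u(0)=\log|f(0)|\ge0$, and $u\le0$ on $Y$.

The function $\tilde f(z)e^{i\pi z}/(z+i)$ is bounded in the upper half-plane. Its modulus is at most $\sqrt2e^{2L}$ on $\mathbb R$, and hence throughout the half-plane. We also have $|\sin z/z|\le e^{|\operatorname{Im}z|}\min(1,1/|z|)$. For large $L$, it follows that
$$u(z)\le3L+2\pi\operatorname{Im}z-(L-1)\log_+(\eta|z|/L),\qquad \operatorname{Im}z\ge0. \tag{5.3}$$
In particular, $U<0$ outside $W$.

Let $\zeta$ run over the zeros of $F$, with multiplicity. The product formula for the sine gives, for $h>0$,
$$\partial_hu(x+ih)=\pi\nu_h(x),\qquad \nu_h(x):=\sum_\zeta P_{h+|\operatorname{Im}\zeta|}(x-\operatorname{Re}\zeta). \tag{5.4}$$
Thus $\nu_h$ is a smoothed density of zeros. Since it is nonnegative, $M:=\max U\ge u(0)$.

Put $\tau=L^{3/4}$, $E_a=\{U>a\}$ and $E=E_{2\tau}\subset W$. If $E$ is empty, (5.2) holds with $r=0$. Otherwise let $r=|E|/2$.

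**Lemma 5.2** (Symmetrization). *There is a function $\varphi\ge0$ vanishing outside $E$, with $|\{\varphi>v\}|=2r\operatorname{sech}v$, such that*
$$M-2\tau\le\int\varphi\,(1+\eta-\nu_\ell).$$

*Proof.* Let $\kappa_0=m/n+\eta\le1+\eta$. We claim that
$$u\big(x+i(\ell+h)\big)=(P_h*U)(x)+\pi\kappa_0h .$$
This can be checked factor by factor. If $\alpha>0$ and $\operatorname{Im}z_0\le0$, then $\log|\sin\alpha(z-z_0)|-\alpha\operatorname{Im}z$ is bounded and harmonic on $\operatorname{Im}z\ge\ell$. The function $\log|z|$ is also the Poisson integral of its values on the line $\operatorname{Im}z=\ell$.

Let $2\tau\le a<M$, and integrate $(U-P_h*U)/(\pi h)$ over $E_a$. The contribution of $E_a\times E_a$ vanishes by antisymmetry. Letting $h\downarrow0$, monotone convergence and (5.4) give
$$\frac1{\pi^2}\int_{E_a}\int_{E_a^c}\frac{U(x)-U(x')}{(x-x')^2}\,dx'\,dx=\int_{E_a}(\kappa_0-\nu_\ell). \tag{5.5}$$

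Since $U$ is real analytic and nonconstant, $\rho(a):=|E_a|/2$ decreases continuously and strictly from $r$ to $0$ on $[2\tau,M]$. In (5.5), we have
$$U(x)-U(x')\ge\int_{2\tau}^M\mathbf 1\{U(x')\le a'<U(x)\}\,da' .$$
Apply Lemma C.2 to the nested sets $E_{\max(a,a')}\subset E_{\min(a,a')}$. This yields
$$\int_{E_a}(\kappa_0-\nu_\ell)\ge\frac2{\pi^2}\int_{2\tau}^M\log\frac{\rho(a)+\rho(a')}{|\rho(a)-\rho(a')|}\,da'. \tag{5.6}$$

Define $a(v)$ by $\rho(a(v))=r\operatorname{sech}v$, and set $\varphi=\int_0^\infty\mathbf 1_{E_{a(v)}}\,dv$. This function has the required distribution.

For every $v'\ge0$,
$$\frac{\operatorname{sech}v+\operatorname{sech}v'}{|\operatorname{sech}v-\operatorname{sech}v'|}=\coth\frac{v+v'}2\,\coth\frac{|v-v'|}2 .$$
The integral of the logarithm of this expression over $v>0$ is therefore
$$\int_{\mathbb R}\log\coth\frac{|v|}2\,dv=\frac{\pi^2}2,$$
whatever the value of $v'$. Taking $a=a(v)$ in (5.6) and integrating over $v$ gives $\int\varphi(\kappa_0-\nu_\ell)\ge M-2\tau$. ∎

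The next lemma says that where $F$ is large, almost every point of $Y$ must be accompanied by a zero. Its proof is deferred to Appendix A.

**Lemma 5.3** (Sample points force zeros). *For every measurable $\phi$ with $0\le\phi\le K\mathbf 1_E$,*
$$\int\phi\,\nu_\ell\ge\sum_{y\in Y}(P_\ell*\phi)(y)-CL^{3/4}.$$

*Proof of Proposition 5.1.* The function of Lemma 5.2 satisfies $\int\varphi=\pi r$. Apply Lemma 5.3 to $\phi=\varphi\wedge K$, and use $\nu_\ell\ge0$ and $\log|f(0)|\le M$. ∎

We will also use the elementary estimate
$$\int_W\int_{W^c}P_\ell(x-x')\,dx'\,dx=O(\ell\log L). \tag{5.7}$$

### 5.2. Proof of Theorem 1.4(1)

Fix $0<t<t_\star$, so that $\beta q(t)>1$. Let $1/\delta$ be a large integer. Divide $\mathbb R$ into *cells* $[i\delta,(i+1)\delta)$, and call $[i\delta,(i+1)\delta-\delta^2)$ the *core* of cell $i$. A core meets $X$ with probability $p=1-e^{-\beta\delta(1-\delta)}$.

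Since $p/\delta\to\beta$ as $\delta\to0$, we can fix $\delta$, $\eta$ and $K$ so that
$$(1+\eta)\pi\le\frac{2p}\delta\int_0^Ke^{-tv}\operatorname{sech}v\,dv. \tag{5.8}$$
Take $d=\delta^2/2$ and $L=\lfloor(1-\varepsilon')\log(1/s)\rfloor$. Then $|W|<n$ for large $n$.

For an integer $k$, let $Y_k$ consist of the leftmost sample point of each occupied core in $k+W$. Call $k$ *good* if every measurable $\phi:\mathbb R\to[0,K]$ supported in $k+W$ satisfies
$$\sum_{y\in Y_k}(P_\ell*\phi)(y)\ge\frac p{\delta t}\int\big(1-e^{-t\phi}\big)-L-L^{4/5}. \tag{5.9}$$
Otherwise call $k$ *bad*.

**Lemma 5.4.** *Each $k$ is bad with probability at most $e^{-tL+o(L)}$.*

*Proof.* The indicators $\xi_i$ of the occupied cores in $k+W$ are independent Bernoulli variables with mean $p$. Group the cells into consecutive blocks of $\lfloor L^{1/4}\rfloor$ cells, with the last block possibly shorter. Consider the sequences $(\hat\psi_i)$ that are constant on blocks and take values in $L^{-1/4}\mathbb Z\cap[0,K]$. There are $\exp(O(L^{3/4}\log L))$ of them.

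For each such sequence,
$$\mathbb E\exp\Big(-t\sum_i\xi_i\hat\psi_i\Big)\le\exp\Big(-p\sum_i\big(1-e^{-t\hat\psi_i}\big)\Big).$$
By Markov's inequality and a union bound, outside an event of probability $e^{-tL+o(L)}$, all of them satisfy
$$\sum_i\xi_i\hat\psi_i\ge\frac pt\sum_i\big(1-e^{-t\hat\psi_i}\big)-L. \tag{5.10}$$

The function $\psi=P_\ell*\phi$ takes values in $[0,K]$ and is $K/\ell$-Lipschitz. On $k+W$, it is therefore within $O(L^{-1/4})$ of one of these sequences. Hence (5.10) implies
$$\sum_{y\in Y_k}\psi(y)\ge\frac p{\delta t}\int_{k+W}\big(1-e^{-t\psi}\big)-L-O(L^{3/4}).$$
Jensen's inequality gives $1-e^{-t\psi}\ge P_\ell*(1-e^{-t\phi})$. Together with (5.7), this proves (5.9). ∎

Let $k$ be good. Apply Proposition 5.1 to a normalized translate of $f$, and use (5.9) with $\phi=\varphi\wedge K$. By (1.3) and (5.8), the terms proportional to $r$ have a nonpositive sum. Undoing the normalization, we obtain, for every $f\in\mathcal T_n$,
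$$|f(k)|\le e^{L+o(L)}\max\Big(\max_{Y_k}|f|,\ e^{-2L}f^*(k)\Big).$$
Each sample point lies in $O(L)$ of the windows $k+W$. Summing squares over the good $k\in\{0,\dots,n-1\}$ and using (5.1) gives
$$\sum_{k\text{ good}}|f(k)|^2\le e^{2L+o(L)}Q(f)+e^{-2L+o(L)}\|f\|^2 .$$

There is a subspace of dimension $\mathcal N(s)$ on which $Q(f)\le\beta s^2\|f\|^2$. On this subspace, the right-hand side is at most $\|f\|^2/2$ for large $n$. By (2.1), no nonzero element of the subspace vanishes at all the bad integers. Hence $\mathcal N(s)$ is at most the number of bad $k\in\{0,\dots,n-1\}$.

If $\varepsilon'$ and $t_\star-t$ are small, Lemma 5.4 gives $\mathbb E\mathcal N(s)\le ns^{t_\star-\varepsilon/2}$. Markov's inequality completes the proof. ∎

### 5.3. The upper bound in Proposition 2.1

Fix a small $\varepsilon>0$. Take $\eta=\varepsilon$, $K=1$, $d=\delta^2/2$ and $L=\lceil D\rceil$. Call a cell *rich* if its core contains at least $\delta^2\beta$ sample points, and *poor* otherwise. For small $\delta$, the Poisson Chernoff bound shows that a cell is poor with probability at most $e^{-\beta\delta/(1+\varepsilon)}$.

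Put $r_0=(1+2\varepsilon)D/2$. The probability that the poor cells of a given window $k+W$ have total length more than $2r_0$ is at most
$$2^{O(L)}n^{-(1+2\varepsilon)/(1+\varepsilon)}=o(1/n),$$
because $L=o(\log n)$. With high probability, this happens in no window.

Given $f$ and $k$, form $Y_k$ by choosing, in the core of each rich cell of $k+W$, a sample point that minimizes $|f|$. Then
$$\max_{Y_k}|f|^2\le\frac1{\delta^2\beta}\sum_{x\in X\cap(k+W)}|f(x)|^2 .$$

We now bound the right-hand side of (5.2). Let $\chi$ be the convolution of $P_\ell$ with the indicator of the poor cells of the window. Then $0\le\chi\le1$ and $\int\chi\le2r_0$. The Lipschitz bound on $P_\ell*(\varphi\wedge1)$ and (5.7) give
$$\sum_{y\in Y_k}\big(P_\ell*(\varphi\wedge1)\big)(y)\ge\frac1\delta\int(\varphi\wedge1)(1-\chi)-o(L).$$

Suppose that $r\ge(1+\varepsilon)r_0$. The last integral is smallest when $\chi$ is the indicator of the set of measure $2r_0$ on which $\varphi$ is largest. It is thus at least $c_\varepsilon r$, where
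$$c_\varepsilon=2\int_{1/(1+\varepsilon)}^1(g\wedge1)>0.$$
We choose $\delta<c_\varepsilon/(2\pi)$, so that the right-hand side of (5.2) is at most $o(L)$ in this case. In all cases, it is therefore at most
$$B:=(1+\varepsilon)^2\pi r_0+o(D).$$

Summing over $k$ as before yields
$$\|f\|^2\le Ce^{2B}\big(LQ(f)/\beta+e^{-4L}\|f\|^2\big).$$
Since $\pi/2<2$, we have $e^{2B-4L}\to0$ for small $\varepsilon$. Hence $\log(1/\sigma_{\min})\le B+o(D)$. Letting $\varepsilon\downarrow0$ completes the proof. ∎

## 6. Locations of the extreme singular values at criticality

For a real measurable function $p$, define $\|p\|_{\mathrm w}:=\sum_{k\in\mathbb Z}\sup_{[k,k+1]}|p|$ and
$$S_c(p):=\frac1\beta\sum_{x\in X}p(x-c),\qquad \Psi_b(p):=\inf_{t>0}\frac1t\Big(\frac1b+\int\big(e^{tp}-1\big)\Big).$$
Thus $\pm\lambda_\pm(b)=\sup_F\Psi_b(\pm|F|^2)$, where $F$ ranges over the unit sphere of $\mathcal P_1$. The substitution $F(x)\mapsto\sqrt\kappa F(\kappa x)$ shows that the same supremum over $\mathcal P_\kappa$ equals $\pm\lambda_\pm(b/\kappa)$.

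We record three continuity properties.

1. On the event (2.2), $|S_c(p)|\le C\|p\|_{\mathrm w}$ for all integers $c$.
2. The expression defining $\Psi_b$ is jointly convex and homogeneous in $(1/t,p)$, so $\Psi_b$ is subadditive. Also $\int p\le\Psi_b(p)\le(1/b+2)\|p\|_{\mathrm w}$, where the upper bound comes from $t=1/\|p\|_{\mathrm w}$. Hence $\Psi_b$ is Lipschitz for $\|\cdot\|_{\mathrm w}$.
3. For unit vectors $F,G\in\mathcal P_2$, the proof of (2.1) and Cauchy–Schwarz give $\||F|^2\|_{\mathrm w}\le C$ and $\||F|^2-|G|^2\|_{\mathrm w}\le C\|F-G\|_2$.

**Lemma 6.1.** *If $\|p\|_{\mathrm w}<\infty$, then $\max_{c\in\mathbb Z}S_c(p)\to\Psi_b(p)$ in probability.*

*Proof.* By the first two properties, we may assume that $p$ has compact support. For large $n$, we then have $\mathbb Ee^{t\beta S_c(p)}=e^{\beta\Lambda(t)}$ with $\Lambda(t)=\int(e^{tp}-1)$.

If $a>\Psi_b(p)$, some $t>0$ satisfies $ta-\Lambda(t)>1/b$. Therefore $\mathbb P(S_c(p)>a)=o(1/n)$, and a union bound over one period gives the upper bound.

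For the lower bound, let $\Lambda^*$ be the Legendre transform of $\Lambda$. The definition of $\Psi_b$ gives $\Lambda^*(\Psi_b(p))\le1/b$, while $\Lambda^*(\int p)=0$. By convexity, for every $a<\Psi_b(p)$, the infimum of $\Lambda^*$ on $(a,\infty)$ is less than $1/b$. Lemma C.1 gives $\mathbb P(S_c(p)>a)\ge n^{-1+\varepsilon}$ for some $\varepsilon>0$. At least $n/C$ of these events are independent, so one of them occurs with high probability. ∎

### 6.1. Proof of Theorem 1.6(1)

Fix a sign, and let $m_n$ be the maximum of $\pm Q(f)/\beta$ over unit vectors $f\in\mathcal T_n$. We must show that $m_n\to\pm\lambda_\pm(b)$. We work on the event (2.2), on which $|m_n|\le C$.

*Lower bound.* Let $F$ be a Schwartz function of unit norm with spectrum in $(-1/2,1/2)$. The periodization $f=\sum_mF(\cdot-c+mn)$ belongs to $\mathcal T_n$. By the rapid decay of $F$, uniformly in $c$,
$$\|f\|=1+o(1),\qquad Q(f)/\beta=S_c(|F|^2)+o(1).$$
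Lemma 6.1 gives $m_n\ge\Psi_b(\pm|F|^2)-o(1)$ in probability. Such functions $F$ are dense in the unit sphere of $\mathcal P_1$, which proves the lower bound.

*Upper bound.* Fix $\eta,\varepsilon\in(0,1)$. Let $w\in\mathcal P_\eta$ be a Schwartz function of unit norm, and put $A=\int x^2|w|^2$. Poisson summation gives $\sum_{c\in\mathbb Z}|w(x-c)|^2=1$.

Let $f$ attain $m_n$, and set $G_c(x)=f(x+c)w(x)\in\mathcal P_{1+\eta}$ for $0\le c<n$. By the last identity and (2.1),
$$\sum_c\|G_c\|_2^2=1,\qquad \sum_c\int x^2|G_c|^2=A,\qquad \sum_cS_c(\pm|G_c|^2)=m_n .$$
Hence, for some $c$ with $G_c\neq0$, the unit vector $G=G_c/\|G_c\|_2$ satisfies
$$S_c(\pm|G|^2)-\frac\varepsilon A\int x^2|G|^2\ge m_n-\varepsilon .$$
In particular, $\int x^2|G|^2\le CA/\varepsilon$.

The unit vectors of $\mathcal P_{1+\eta}$ that obey this bound form a compact subset of $L^2$, independent of $n$. Apply Lemma 6.1 to a finite $\varepsilon$-net of this set. With high probability,
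$$m_n\le\pm\lambda_\pm\big(b/(1+\eta)\big)+C\varepsilon .$$
Let $\varepsilon,\eta\downarrow0$ and use the continuity proved below. ∎

### 6.2. Proof of Theorem 1.6(2)

Properties 2 and 3 give $\lambda_-\le1\le\lambda_+<\infty$. We can write
$$\Psi_b(p)-\int p=\inf_{t>0}\Big(\frac1{bt}+\frac1t\int\big(e^{tp}-1-tp\big)\Big). \tag{6.1}$$
Both terms are nonnegative. Replacing $b$ by $b'<b$ therefore multiplies (6.1) by a factor in $[1,b/b']$. This proves continuity.

For positivity, put $A=2/b+2$. If $|\{|F|>h\}|\le A$, Lemma C.3 gives $\int_{|F|\le h}|F|^2\ge c_A$. Thus, with $t=h^{-2}$, every unit vector $F\in\mathcal P_1$ satisfies
$$\int\big(1-e^{-t|F|^2}\big)\ge\tfrac12\min(A,c_Ah^{-2}).$$
Choosing $h^2=c_A/A$ gives $\lambda_-(b)\ge h^2>0$.

Finally, let $p=\pm|F|^2$. The second term in (6.1) increases with $t$. Since $|F|\le1$, it equals $\frac t2(1+O(t))\int|F|^4$ for $t\le1$. The choice $t=\sqrt{2/(K_\star b)}$ bounds (6.1) above by $\sqrt{2K_\star/b}+O(1/b)$, uniformly in $F$.

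Conversely, take $F$ with $\int|F|^4\ge K_\star-1/b$. By the monotonicity just noted, the infimum may be restricted to $t\le Cb^{-1/2}$. The arithmetic–geometric mean inequality then gives the matching lower bound. ∎

## Appendix A. Deferred proofs in Sections 4 and 5

### A.1. Proof of Lemma 4.1

Let $\Gamma=\mathbb R\setminus(-r,r)$. On $\mathbb C\setminus\Gamma$, let $\omega=\sqrt{r^2-z^2}$ be the branch with positive real part, and put $\chi=z/(r+\omega)$. Then
$$|\chi|^2=\frac{|r-\omega|}{|r+\omega|}<1 .$$
On $(-r,r)$, the function $\chi$ is real and $|\chi(x)|=e^{-g(x/r)}$. Define
$$H(z):=\Big(\frac{2r}{r+\omega}\Big)^2e^{\pi\kappa\omega}\prod_{x\in A}\frac{\chi(z)-\chi(x)}{1-\chi(x)\chi(z)} .$$
This function vanishes on $A$, and $|H(0)|=\exp(\pi\kappa r-\sum_Ag(x/r))$. Since $|r+\omega|^2\ge r^2+|\omega|^2\ge\max(r^2,|z|^2)$,
$$|H(z)|\le4\min(1,r^2/|z|^2)\,e^{\pi\kappa\operatorname{Re}\omega}. \tag{A.1}$$

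Write $z=x+iy$. The identity $2(\operatorname{Re}\omega)^2=|\omega^2|+\operatorname{Re}\omega^2$ gives $\operatorname{Re}\omega\le r+|y|$ everywhere. Within distance $3$ of $\Gamma$, we have the better bound $\operatorname{Re}\omega\le C\sqrt r$:

- If $|x|\le2r$, it follows from the same identity, because $(\operatorname{Re}\omega^2)_+$ and $|\operatorname{Im}\omega^2|$ are $O(r)$.
- If $|x|>2r$, it follows from $\operatorname{Re}\omega\,|\operatorname{Im}\omega|=|xy|$ and $|\operatorname{Im}\omega|^2\ge x^2/2$.

For $a\in\{1,3\}$, let $\Omega_a=\{z:\operatorname{dist}(z,\Gamma)>a\}$, with positively oriented boundary. For $z\notin\partial\Omega_a$, set
$$F(z):=H(z)\mathbf 1_{\Omega_a}(z)-\frac1{2\pi i}\int_{\partial\Omega_a}\frac{H(\zeta)}{\zeta-z}\,d\zeta .$$
By (A.1), $\int_{\partial\Omega_a}|H|\,|d\zeta|\le e^{C\sqrt r}$. Cauchy's formula on the region between the two contours shows that the two definitions agree wherever both apply. Hence $F$ is entire.

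Every $z$ is at distance at least $1$ from one of the contours, and $|H|\le e^{C\sqrt r}$ between them. Therefore $|F-H\mathbf 1_{\Omega_1}|\le e^{C\sqrt r}$ on all of $\mathbb C$. The three assertions of the lemma follow. ∎

### A.2. Proof of Lemma 5.3

Write $\psi=P_\ell*\phi$, so that $0\le\psi\le K$. Note that $\#Y=O(L)$. We divide $Y$ into three classes.

*Class 1: points at distance less than $d$ from a zero of $F$.* Distinct points $y$ are matched with distinct zeros $\zeta$, because the points are $2d$ apart. For each such pair,
$$P_{\ell+|\operatorname{Im}\zeta|}(x-\operatorname{Re}\zeta)\ge(1-1/\ell)P_\ell(x-y).$$
By (5.4), the sum of $\psi(y)$ over this class is at most $\int\phi\,\nu_\ell+O(L/\ell)$.

*Class 2: the remaining points with $U(y)>\tau/2$.* We show that there are few of them. For real $x$, (5.4) gives
$$\Delta(x):=U(x)-u(x)=\pi\int_0^\ell\nu_h(x)\,dh=\frac12\sum_\zeta\log\Big(1+\frac{\ell^2+2\ell|\operatorname{Im}\zeta|}{|x-\zeta|^2}\Big).$$
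If $y$ is in this class and $|x-y|<d$, then $|x-\zeta|\le2|y-\zeta|$ for every zero $\zeta$. Since $u(y)\le0$, we get $\Delta(x)\ge\Delta(y)/4\ge\tau/8$. The class therefore has at most $C\tau^{-1}\int_{2W}\Delta$ points.

To bound this integral, let $0<h\le\ell$ and $L\le h'\le2L$. For every zero $\zeta$,
$$\int_{2W}P_{h+|\operatorname{Im}\zeta|}(x-\operatorname{Re}\zeta)\,dx\le CL\,P_{h'+|\operatorname{Im}\zeta|}(\operatorname{Re}\zeta).$$
If $|\zeta|\le4RL$, this holds because the left side is at most $1$ and the kernel on the right is at least $1/(CL)$. If $|\zeta|>4RL$, it follows from $|x+ih-\zeta|\ge|\zeta|/2$ and $|ih'-\zeta|\le2|\zeta|$.

Sum over $\zeta$ and average over $h'$. By (5.3), (5.4) and $u(0)\ge0$,
$$\int_{2W}\nu_h\le C\int_L^{2L}\nu_{h'}(0)\,dh'\le C\big(u(2iL)-u(0)\big)\le CL .$$
Thus $\int_{2W}\Delta\le C\ell L$, and this class contributes $O(\ell L/\tau)=O(L^{3/4})$.

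*Class 3: the remaining points with $U(y)\le\tau/2$.* By (5.3), the harmonic function $3L+2\pi\operatorname{Im}z-u(z)$ is nonnegative in the upper half-plane. For $|x-y|<d$, Harnack's inequality gives
$$U(x)\le\tau/2+CL/\ell\le\tau .$$
The disjoint intervals $(y-d,y+d)$ therefore lie in $\{U\le\tau\}$. Moreover, $\psi(y)\le C\int_{y-d}^{y+d}\psi$.

For $x\in E$ and $U(x')\le\tau$, we have $U(x)-U(x')\ge\tau$. Since also $P_\ell(x)\le\ell/x^2$, this class contributes at most
$$C\int_E\int_{\{U\le\tau\}}P_\ell(x-x')\,dx'\,dx\le\frac{C\ell}\tau\int_E\int_{E^c}\frac{U(x)-U(x')}{(x-x')^2}\,dx'\,dx .$$
By (5.5), the right-hand side is at most $C\ell|E|/\tau=O(L^{3/4})$.

Adding the three contributions proves the lemma. ∎

## Appendix B. Extension to algebraic polynomials

We prove Theorem 1.8 by describing the necessary changes. Write $y_j=\cos(\pi x_j/n)$, with $x_j$ uniform on $[0,n]$. Polynomials of degree less than $n$ correspond to the even elements of $\mathcal T_{2n}$. The squared singular values are the eigenvalues of $Q/\beta$ on this subspace, for the symmetric sample set $X=\{\pm x_j\}+2n\mathbb Z$.

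Poissonization, (2.2) and (2.3) are unchanged. The process $X$ is Poisson on every interval whose interior avoids $n\mathbb Z$.

**Constructions.** In Section 4 and in the lower bounds of Section 6, use only centers in $[n/4,3n/4]$, and replace each test function $f(x)$ by $f(x)+f(-x)$. Since $X$ is symmetric, (4.1) remains valid with $\varpi(x-c)+\varpi(x+c)$ in place of $\varpi(x-c)$. In Section 6.1, both $\|f\|^2$ and $Q(f)/\beta$ are doubled, up to $o(1)$.

**Bounds for all functions.** The deterministic arguments apply to all of $\mathcal T_{2n}$. Only the windows containing a point of $n\mathbb Z$ need a new probability estimate. Split such a window at that point, so that the process is Poisson on each of the two parts.

- In Section 5.2, apply (5.10) to each part, with $L/2$ in place of the subtracted term $L$. The window is bad with probability at most $e^{-tL/2+o(L)}$. There are $O(L)$ such windows per period, so all of them are good with high probability.
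- In Section 5.3, the poor cells of one part would need to have total length more than $r_0$. This has probability at most $2^{O(L)}n^{-1/2}=o(1/L)$.
- In Lemma 6.1, a compactly supported $p$ gives $O(1)$ exceptional centers. At each of them, the law of large numbers gives $S_c(p)\to\int p\le\Psi_b(p)$.

The rest of the proofs is unchanged. ∎

## Appendix C. Technical lemmas

**Lemma C.1** (Cramér's lower bound; see [12]). *Let $(Z_r)$ be a Lévy process with $\mathbb Ee^{tZ_r}=e^{r\Lambda(t)}$, where $\Lambda$ is finite near $0$. Put $\Lambda^*(a)=\sup_t(ta-\Lambda(t))$. For every open set $O\subset\mathbb R$,*
$$\liminf_{r\to\infty}\frac1r\log\mathbb P(Z_r/r\in O)\ge-\inf_O\Lambda^* .$$

**Lemma C.2** (Riesz rearrangement). *If $A\subset B\subset\mathbb R$ have measures $2a<2b<\infty$, then*
$$\int_A\int_{B^c}\frac{dx'\,dx}{(x-x')^2}\ge2\log\frac{b+a}{b-a}.$$

*Proof.* For $k(x)=\min(T,x^{-2})$, we have
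$$\int_A\int_{B^c}k(x-x')=|A|\int k-\int_A\int_Bk(x-x').$$
By the Riesz rearrangement inequality [11, Chapter 3], this is smallest for $A=(-a,a)$ and $B=(-b,b)$. Let $T\to\infty$ and evaluate the integral. ∎

**Lemma C.3** (Logvinenko–Sereda; see [10]). *For every $A>0$, there is $c_A>0$ such that $\int_{E^c}|F|^2\ge c_A\|F\|_2^2$ for all $F\in\mathcal P_1$ and all measurable $E$ with $|E|\le A$.*

This is the Logvinenko–Sereda theorem for the set $E^c$, which fills at least half of every interval of length $2A$.
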